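\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ch}[1]{#1^\vee}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Lifts of Weyl group elements and principal nilpotent eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Suppose $w$ is an element of the Weyl group,
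possibly twisted, of a complex semisimple group. Adams, He and Nie found an
algorithm which produces a semisimple conjugacy class containing a lift of
$w$. We give a short proof of their theorem. Each step of the algorithm
comes from the Jordan decomposition of $E+v$, where $E$ is a principal
nilpotent element of a Levi subalgebra and $v$ is an eigenvector of $w$.

\section{Introduction}

Fix a connected semisimple algebraic group $G$ over $\C$ and a maximal torus
$T$, with Lie algebras $\fg$ and $\ft$, and put $W=N_G(T)/T$. A {\it lift} of
$w\in W$ is an element of $N_G(T)$ with image $w$. Lifts are semisimple, and
the problem is to find their conjugacy classes. Call $w$ {\it elliptic} if
$1$ is not an eigenvalue of $w$ on $\ft$. In this case the lifts of $w$ lie
in a single class $\Psi([w])$, which depends only on the conjugacy class
$[w]$ of $w$ (Lemma \ref{l:lifts}).

Kostant \cite{K59} determined $\Psi([w])$ for a Coxeter element, and regular
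elliptic elements are treated in \cite{R} and \cite{RLYG}. The values for
the exceptional groups were tabulated in \cite{Bou}, \cite{L} and
\cite{RLYG}. Adams, He and Nie \cite{AHN} then gave one algorithm for all
groups and all $w$. Later DeBacker and Haley \cite{DH} worked out the
classical types explicitly and showed, type by type, that $\Psi$ is
injective.

The only proof of the algorithm that we know of is the one in \cite{AHN}. It
first settles the regular elliptic case, using results of Springer \cite{S}
and Panyushev \cite{P}. To reduce to that case it puts $w$ in good position
in the sense of \cite{HN}, multiplies Tits lifts by the cocycle formula of
\cite{LS}, and evaluates the resulting product by counting root hyperplanes.

Here we give a proof which needs none of this. The algorithm runs down a
chain of Levi subgroups, and in each of them we keep track of a principal
nilpotent eigenvector $E$. Multiplication by $\exp(i\theta\ch\rho)$ turns
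its eigenvalue through the angle $\theta$. Once the eigenvalue agrees with
that of an eigenvector $v$ of $w$, the nilpotent part of $E+v$ supplies a
principal eigenvector for the next Levi subgroup, the centralizer of $v$.
This is Proposition \ref{p:descent}, and the theorem follows by applying it
repeatedly.

From \cite{AHN} we keep the induction along the chain, Lemma \ref{l:fixed},
and the idea of working in the centralizer of an invariant coweight. The
elements $E+v$ go back to Kostant \cite{K63,K78}, and Panyushev \cite{P} used
Kostant's section to study automorphisms with a principal nilpotent
eigenvector. The new step is Proposition \ref{p:descent}.

The algorithm is recalled in Section \ref{s:algorithm}, and the proof
occupies Sections \ref{s:digression} and \ref{s:general}. Section
\ref{s:regular} shows the method in its simplest case. We begin by setting up
the twisted case, which costs nothing extra.

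\subsection{The twisted case}

Let $\Delta\supset\Delta^+\supset\Pi$ be the roots, positive roots and simple
roots of $T$ in $G$, and choose nonzero root vectors $X_\alpha$
($\alpha\in\Pi$). Let $\delta$ be an automorphism of $G$ of finite order,
possibly trivial, which preserves $T$ and permutes the $X_\alpha$. The
normalizer of $T$ in $G\rtimes\langle\delta\rangle$ maps onto
$W\rtimes\langle\delta\rangle$ with kernel $T$. So lifts and ellipticity make
sense for $w\in W\delta$, and the lifts of $w$ lie in $G\delta$. We write
$g\cdot Z$ for $\Ad(g)Z$, and $[g]$ for the $G$-conjugacy class of $g$. The
next lemma is well known.

\begin{lemma}\label{l:lifts}
The lifts of an elliptic element $w\in W\delta$ form one orbit under
conjugation by $T$.
\end{lemma}

\begin{proof}
If $n$ is a lift and $t\in T$ then $tnt\inv=t\,w(t)\inv n$. The endomorphism
$t\mapsto t\,w(t)\inv$ of $T$ is onto, because its differential $1-w$ is
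invertible.
\end{proof}

\begin{definition}
For $w\in W\delta$ elliptic, $\Psi([w])$ is the $G$-conjugacy class in
$G\delta$ which contains the lifts of $w$.
\end{definition}

\section{The Algorithm}\label{s:algorithm}

Let $w\in W\delta$ have order $d$. List the angles $\theta\in[0,\pi]$ for
which $e^{i\theta}$ is an eigenvalue of $w$ on $\ft$ as
$\theta_1<\dots<\theta_k$, and put $\theta_0=0$. Write $\ft(\theta)$ for the
$e^{i\theta}$-eigenspace, and define
$$
\Delta_j=\{\alpha\in\Delta\mid \alpha\text{ vanishes on }
\ft(\theta_1)+\dots+\ft(\theta_j)\}\qquad(0\le j\le k).
$$
Roots are real on $\ft_\R=X_*(T)\otimes\R$, so a root which vanishes on
$\ft(\theta)$ also vanishes on its complex conjugate $\ft(-\theta)$. Hence we
have a chain of $w$-stable root systems
$$
\Delta=\Delta_0\supset\Delta_1\supset\dots\supset\Delta_k=\emptyset .
$$
It is the chain of \cite{AHN}, where $\ft^*$ and coroots are used in place of
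$\ft$ and roots; an invariant form identifies the two descriptions.

Let $L_j\supset T$ be the Levi subgroup with roots $\Delta_j$, and $W_j$ its
Weyl group. Put $\Delta_j^+=\Delta_j\cap\Delta^+$, and let $\ch\rho_j$ be
half the sum of the coroots of $\Delta_j^+$. Starting from
$\ch\lambda_k=0$, set
\begin{equation}\label{e:algorithm}
\ch\lambda_j=\frac{d(\theta_{j+1}-\theta_j)}{2\pi}\,\ch\rho_j
+\overline{\ch\lambda_{j+1}}\qquad(j=k-1,\dots,0),
\end{equation}
where the bar denotes the $\Delta_j^+$-dominant $W_j$-conjugate.

\begin{theorem}[Adams--He--Nie {\cite[Section 2]{AHN}}]\label{t:main}
For every $w\in W\delta$, the element $\exp(2\pi i\ch\lambda_0/d)\delta$ is
$G$-conjugate to a lift of $w$. For elliptic $w$ this gives
$$
\Psi([w])=[\exp(2\pi i\ch\lambda_0/d)\delta].
$$
\end{theorem}

\begin{remark}
In \cite{AHN} the element $w$ is first replaced by a $W$-conjugate for which
the $L_j$ are standard. Our proof applies whether or not this is done. It
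uses only that $0\le\theta_1<\dots<\theta_k$ and $\Delta_k=\emptyset$. So it
also covers the admissible subsequences of angles allowed in \cite{AHN}, and
angles larger than $\pi$.
\end{remark}

\section{Digression on principal nilpotent elements}\label{s:digression}

The results of this section and of Section \ref{s:descent} will be applied to
Levi subgroups. In these two places, therefore, $G$ is only assumed to be
reductive, and is the identity component of a complex linear algebraic group
$\widetilde G$. Let $N$ be the normalizer of $T$ in $\widetilde G$. Every
element of $N$ has a positive power in $T$, and so is semisimple.

Let $U$ and $U^-$ be the unipotent groups attached to $\Delta^+$ and
$-\Delta^+$. Put $\fu=\operatorname{Lie}U$ and $\fb=\ft+\fu$. Let $\ch\rho$
be half the sum of the positive coroots, and $\fg(r)$ the $r$-eigenspace of
$\ad\ch\rho$. We call $E$ {\it principal for $\Delta^+$} if it is a sum of
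nonzero root vectors, one for each simple root. (If $G=T$ this means $E=0$.)

Apart from the basic structure theory we use three standard facts.
\begin{itemize}
\item[(F1)] If $E$ is principal then $[E,\fg(r)]=\fg(r+1)$ for $r\ge0$. This
holds because $E$ and $2\ch\rho$ belong to an $\mathfrak{sl}_2$-triple
\cite{K59}.
\item[(F2)] If $v\in\ft$ is regular, meaning that no root vanishes on $v$,
then the centralizer of $v$ in $G$ is $T$.
\item[(F3)] If a semisimple element of a linear algebraic group normalizes a
closed subgroup $H$, then its $H$-conjugacy class is closed
\cite[Theorem 9.2]{Bor}.
\end{itemize}

For $v\in\ft$ let $\Delta_v$ be the set of roots vanishing on $v$, and
$L_v\supset T$ the corresponding Levi subgroup. Put
$\Delta_v^+=\Delta_v\cap\Delta^+$ and $\fu_v=\{Y\in\fu\mid[v,Y]=0\}$. The
{\it leading part} of $Y\in\fu_v$ is the sum of its components along the
simple roots of $\Delta_v^+$. It depends only on $Y$ modulo $[\fu_v,\fu_v]$.

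The following three lemmas are classical; the first two are part of Kostant's
theory \cite{K63,K78}. All have short direct proofs.

\begin{lemma}\label{l:reflect}
Let $E$ be principal, let $\nu\in\ft_\R$ be dominant, and let $x\in W$ fix
$\nu$. For each $v\in\ft$ there is $u\in U^-\cap L_\nu$ with
$u\cdot(E+v)=E+xv$.
\end{lemma}

\begin{proof}
The element $x$ is a product of reflections $s_\alpha$ with $\alpha\in\Pi$
and $\alpha(\nu)=0$, so it is enough to treat $x=s_\alpha$. Since a
difference of simple roots is not a root, there is a root vector $F$ for
$-\alpha$ with $[E,F]=\ch\alpha$. Then
$$
\exp(cF)\cdot(E+v)=E+v-c\,\ch\alpha+(c\,\alpha(v)-c^2)F .
$$
Take $c=\alpha(v)$.
\end{proof}

\begin{lemma}\label{l:jordan}
Let $E$ be principal and $v\in\ft$. There are $b\in U$ and $Y\in\fu_v$ with
$b\cdot(E+v)=v+Y$. The leading part of $Y$ is principal for $\Delta_v^+$.
\end{lemma}

\begin{proof}
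Let $Z$ be a root vector for $\alpha\in\Delta^+$. Applying $\exp Z$ to an
element of $v+\fu$ adds to it $-\alpha(v)Z$ and terms of greater height. So
we can remove the components with $\alpha(v)\ne0$ in order of increasing
height. This gives $b$ and $Y$.

Next, $[E+v,\fb]$ contains $[E,\ft]=\fg(1)$. Suppose it contains $\fg(r)$,
where $r\ge1$. Then it contains $[E,Z]=[E+v,Z]-[v,Z]$ for all $Z\in\fg(r)$,
and hence contains $\fg(r+1)$ by (F1). Thus $[E+v,\fb]=\fu$, and applying $b$
gives
$$
[v+Y,\fb]=\fu .
$$
Let $\beta$ be a simple root of $\Delta_v^+$. Elements of $[v,\fb]$ have no
$\beta$-component, since $\beta(v)=0$. Neither do elements of $[Y,\fu]$: if
$\beta=\gamma+\gamma'$ with $\gamma\in\Delta_v^+$ and $\gamma'\in\Delta^+$,
then $\gamma'\in\Delta_v^+$, and $\beta$ would not be simple. So some element
of $[Y,\ft]$ has a nonzero $\beta$-component, and therefore $Y$ has one.
\end{proof}

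\begin{lemma}\label{l:limit}
Let $\tau\in N$ preserve $\Delta^+$ and fix $\nu\in\ft_\R$, and let
$u\in U^-\cap L_\nu$. If $u\tau$ is semisimple, it is $L_\nu$-conjugate to
$\tau$.
\end{lemma}

\begin{proof}
Since $\tau$ fixes $\ch\rho$, the $L_\nu$-class of $u\tau$ contains
$\exp(s\ch\rho)\,u\exp(-s\ch\rho)\,\tau$ for all real $s$. This tends to
$\tau$ as $s\to+\infty$, and the class is closed by (F3).
\end{proof}

\section{The regular case}\label{s:regular}

We return to the setting of Section \ref{s:algorithm} and illustrate the
method on regular elements. For elliptic $w$ the result is
\cite[Proposition 4.1]{AHN}, which extends a result of \cite{RLYG}. It is not
used in the sequel.

\begin{proposition}
If $w\in W\delta$ has a regular eigenvector $v\in\ft$ with eigenvalue
$\zeta=e^{i\theta}$, then $\tau=\exp(i\theta\ch\rho)\delta$ is $G$-conjugate
to a lift of $w$.
\end{proposition}

\begin{proof}
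Put $E=\sum_{\alpha\in\Pi}X_\alpha$ and write $w=x\delta$. Then
$\tau\cdot(E+v)=\zeta(E+x\inv v)$. By Lemma \ref{l:reflect}, with $\nu=0$,
there is $u\in U^-$ with $u\tau\cdot(E+v)=\zeta(E+v)$. By Lemma
\ref{l:jordan} there is $b\in U$ with $b\cdot(E+v)=v$. So
$bu\tau b\inv\in G\delta$ acts on $v$ as $w$ does, and by (F2) it is a lift
of $w$. It is conjugate to $\tau$ by Lemma \ref{l:limit}.
\end{proof}

\section{The General Case}\label{s:general}

Since $w$ preserves $\Delta_j$, exactly one element $y_j$ of $W_jw$ preserves
$\Delta_j^+$. In particular $y_0=\delta$ and $y_k=w$. We need the following
property of the coweights $\ch\lambda_j$; its first half is
\cite[Lemma 5.1]{AHN}.

\begin{lemma}\label{l:fixed}
For $1\le j\le k$ the element $y_j$ fixes $\ch\lambda_j$, and
$\alpha(\ch\lambda_j)>0$ for all $\alpha\in\Delta_j^+$.
\end{lemma}

\begin{proof}
Both claims are clear for $j=k$. Let $j<k$ and suppose $y_{j+1}$ fixes
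$\ch\lambda_{j+1}$. As $y_j\in W_jy_{j+1}$ normalizes $W_j$, it preserves the
orbit $W_j\ch\lambda_{j+1}$. As it preserves $\Delta_j^+$, it fixes the
dominant point of this orbit, and also $\ch\rho_j$. So it fixes
$\ch\lambda_j$. The inequality holds because the coefficient of $\ch\rho_j$
in \eqref{e:algorithm} is positive.
\end{proof}

\subsection{Descent to a Levi subgroup}\label{s:descent}

Here the setting is that of Section \ref{s:digression}, and $\overline\nu$
denotes the dominant $W$-conjugate of $\nu\in\ft_\R$.

\begin{proposition}\label{p:descent}
Let $E$ be principal for $\Delta^+$, and let $\tau\in N$ satisfy
$\tau\cdot E=\zeta E$, where $\zeta\in\C^\times$. Let $y\in N/T$ lie in the
same $W$-coset as the image of $\tau$. Suppose $v\in\ft$ and $\nu\in\ft_\R$
satisfy
$$
yv=\zeta v,\qquad y\nu=\nu,\qquad
\alpha(\nu)>0\ \text{ for all }\alpha\in\Delta_v^+ .
$$
Then there are a lift $n$ of $y$, an element $E'$ principal for
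$\Delta_v^+$, and $g\in G$, such that
$$
n\cdot E'=\zeta E',\qquad g\tau g\inv=n,\qquad g\cdot\overline\nu=\nu .
$$
\end{proposition}

\begin{proof}
Choose $z\in W$ with $z\nu=\overline\nu$. The roots in $z\Delta_v^+$ are
positive on $\overline\nu$, so $z\Delta_v^+=\Delta_{zv}^+$. Hence
$(zyz\inv,zv,\overline\nu)$ satisfies the hypotheses, and a lift of $z\inv$
carries the conclusion for this triple to the conclusion for $(y,v,\nu)$. So
assume $\nu=\overline\nu$.

Put $M=L_\nu$, with Lie algebra $\fm$. Let $Q\subset U$ be generated by the
root subgroups with $\alpha(\nu)>0$, and let $\fq$ be its Lie algebra. Then
$U=Q\,(U\cap M)$, and every element of $\widetilde G$ fixing $\nu$ preserves
$\fm$ and normalizes $Q$.

\medskip\noindent{\it Step 1: we make $E+v$ an eigenvector.}
Since $\tau\cdot E=\zeta E$, the element $\tau$ permutes the simple roots.
Let $x\in W$ be such that $y$ is $x$ times the image of $\tau$. Then
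$\tau\cdot\nu=x\inv\nu$ is dominant, so both $\tau$ and $x$ fix $\nu$. Also
$\tau\cdot v=\zeta x\inv v$, so $\tau\cdot(E+v)=\zeta(E+x\inv v)$. Lemma
\ref{l:reflect} gives $u\in U^-\cap M$ with
$$
u\tau\cdot(E+v)=\zeta(E+v).
$$

\noindent{\it Step 2: we take Jordan decompositions.}
Write $b\cdot(E+v)=v+Y$ as in Lemma \ref{l:jordan}, and let $E'$ be the
leading part of $Y$. It is principal for $\Delta_v^+$. Write $b=qm$ with
$q\in Q$ and $m\in U\cap M$, and define
$$
n=m\,u\tau\,m\inv .
$$
This element fixes $\nu$. Hence $b\,u\tau\,b\inv=qnq\inv=q'n$ for some
$q'\in Q$. By Step 1, $q'n$ multiplies $v+Y$ by $\zeta$. The semisimple and
nilpotent parts of $v+Y$ are $v$ and $Y$, so
\begin{equation}\label{e:parts}
q'n\cdot v=\zeta v,\qquad q'n\cdot Y=\zeta Y .
\end{equation}
Now $n\cdot v\in\fm$, and $q'n\cdot v\in n\cdot v+\fq$. Comparing components
in $\fm\oplus\fq$, the first equation gives $n\cdot v=\zeta v$, and then
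$q'\cdot v=v$.

\medskip\noindent{\it Step 3: we check the conclusions.}
Let $\dot y$ be any lift of $y$. Then $\dot y\inv n$ lies in $G$ and fixes
both $v$ and $\nu$. No root vanishes on both, so $v+s\nu$ is regular for some
$s$, and $\dot y\inv n\in T$ by (F2). Thus $n$ is a lift of $y$.

The element $y$ preserves
$\Delta_v^+=\{\alpha\in\Delta\mid\alpha(v)=0,\ \alpha(\nu)>0\}$. So $n$
preserves $\fu_v$ and commutes with taking leading parts. The element
$q'\in U$ fixes $v$, so it lies in $\exp\fu_v$ and does not change leading
parts. The second equation in \eqref{e:parts} therefore gives
$n\cdot E'=\zeta E'$.

Finally $u\tau=m\inv nm$ is semisimple, since $n\in N$. By Lemma
\ref{l:limit} there is $g\in M$ with $g\tau g\inv=n$, and $g$ fixes $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

For $j=0,\dots,k$ we construct a lift $n_j$ of $y_j$ and an element $E_j$,
principal for $\Delta_j^+$, such that
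\begin{equation}\label{e:induction}
n_j\cdot E_j=e^{i\theta_j}E_j,\qquad
[\exp(2\pi i\ch\lambda_j/d)\,n_j]=[\exp(2\pi i\ch\lambda_0/d)\,\delta].
\end{equation}
Begin with $n_0=\delta$ and $E_0=\sum_{\alpha\in\Pi}X_\alpha$.

Given $n_j$ and $E_j$ with $j<k$, put
$$
\tau=\exp\bigl(i(\theta_{j+1}-\theta_j)\ch\rho_j\bigr)\,n_j,
\qquad \zeta=e^{i\theta_{j+1}} .
$$
Then $\tau$ is a lift of $y_j$, and $\tau\cdot E_j=\zeta E_j$ because every
simple root of $\Delta_j^+$ takes the value $1$ on $\ch\rho_j$. Choose
$v\in\ft(\theta_{j+1})$ generic, so that the roots of $\Delta_j$ vanishing on
$v$ are exactly those of $\Delta_{j+1}$. The group $W_{j+1}$ fixes $v$, so
$y_{j+1}v=wv=\zeta v$. Moreover $y_{j+1}\in W_jy_j$.

These facts and Lemma \ref{l:fixed} are the hypotheses of Proposition
\ref{p:descent} for the group $L_j\langle\tau\rangle$, whose identity
component is $L_j$, with $E=E_j$, $y=y_{j+1}$ and $\nu=\ch\lambda_{j+1}$. We
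obtain a lift $n_{j+1}$ of $y_{j+1}$, an element $E_{j+1}$ principal for
$\Delta_{j+1}^+$ with $n_{j+1}\cdot E_{j+1}=\zeta E_{j+1}$, and $g\in L_j$
which carries $\tau$ to $n_{j+1}$ and $\overline{\ch\lambda_{j+1}}$ to
$\ch\lambda_{j+1}$. By \eqref{e:algorithm},
$$
\exp(2\pi i\ch\lambda_j/d)\,n_j
=\exp\bigl(2\pi i\,\overline{\ch\lambda_{j+1}}/d\bigr)\,\tau
=g\inv\exp(2\pi i\ch\lambda_{j+1}/d)\,n_{j+1}\,g .
$$
This proves \eqref{e:induction} for $j+1$.

For $j=k$ we have $\ch\lambda_k=0$ and $y_k=w$. So $n_k$ is a lift of $w$
which is $G$-conjugate to $\exp(2\pi i\ch\lambda_0/d)\delta$. The statement
about elliptic elements follows from Lemma \ref{l:lifts}. \qed

\begin{example}
Take $G=\mathrm{Sp}_6$ and $\delta=1$, and let $w$ act on $\ft=\C^3$ by
$(a_1,a_2,a_3)\mapsto(-a_2,a_1,-a_3)$. Then $d=4$ and
$(\theta_1,\theta_2)=(\pi/2,\pi)$. The first descent uses $v=(1,-i,0)$, so
$\Delta_1=\{\pm2\epsilon_3\}$, and $\nu=\ch\lambda_1=(0,0,\frac12)$. The
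second descent takes place in $L_1\simeq(\C^\times)^2\times\mathrm{SL}_2$ and
ends in $T$. We find
$$
\ch\lambda_0=(\tfrac52,\tfrac32,\tfrac12)+(\tfrac12,0,0)
=(3,\tfrac32,\tfrac12).
$$
So the lifts of $w$ have characteristic polynomial $(t^2+1)(t^4+1)$ on
$\C^6$, in agreement with the matrix calculation in \cite{DH}.
\end{example}

\end{document}
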